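\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\Cat}{Cat}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{teor}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Powers of ternary quadratic forms by finite differences]
{Border rank of powers of ternary quadratic forms\\ by finite differences}
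\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of C.~Flavi's theorem on the border
rank of the powers of a ternary quadratic form. The essential case is that
of a non-degenerate form, whose $s$-th power has border rank
$(s+1)(s+2)/2$. By iterating a four-point difference operator, we write
$(z^2-4xy)^s$ as an explicit limit of linear combinations of that many
powers of linear forms. The verification needs only the multinomial
theorem, and it replaces the apolar ideals, Gr\"obner bases and Hilbert
schemes of the original argument. The lower bound and the degenerate cases
are also proved in full.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The \emph{Waring rank} $\rk f$ of a complex form $f$ of degree $d$ is the
least $r$ for which $f$ is a linear combination of the $d$-th powers of $r$
linear forms. Its \emph{border rank} $\brk f$ is the least $r$ for which
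$f$ lies in the Zariski closure of the set of forms of rank at most $r$.
Both numbers are known for only a few infinite families of forms. General
accounts can be found in \cite{Lan12} and \cite{LT10}.

A classical family consists of the powers of
\[
q_n=x_1^2+\dots+x_n^2 .
\]
Their real decompositions were studied by B.~Reznick in \cite{Rez92}. He
showed in particular that the middle catalecticant of $q_n^s$ is
invertible, so that
\[
\rk(q_n^s)\geq\brk(q_n^s)\geq\binom{s+n-1}{n-1}.
\]
C.~Flavi proved that the border rank attains this bound in three variables.
Together with the classical case of binary forms, this gives the following
statement.

\begin{teor}[{\cite[Theorem 4.5]{Fla23}}]
Let $g\in S^2\bbC^3$ and let $s\geq1$. If $g$ is degenerate, then
\[
\brk(g^s)=\rk(g^s)=\binom{s+\rk g-1}{\rk g-1}.
\]
If $g$ is non-degenerate, then
\[
\brk(g^s)=\binom{s+2}{2}.
\]
\end{teor}

The difficulty lies in the upper bound for non-degenerate forms. The proof
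in \cite{Fla23} first computes the apolar ideal of $q_n^s$, using the
representation theory of harmonic polynomials. For $n=3$ it selects a
subideal by means of a weight basis, and shows with a Gr\"obner basis that
this subideal is saturated. J.~Fogarty's theorem on the Hilbert scheme of
points in the plane \cite{Fog68}, with a result of T.~Ma\'ndziuk
\cite{Man22}, implies that the subideal is a limit of ideals of points.
The border apolarity theorem of W.~Buczy\'nska and J.~Buczy\'nski
\cite{BB21} then gives the bound, without exhibiting the points.

We know of no other proof in the literature that covers every $s$.
C.~Flavi, J.~Jelisiejew and M.~Micha{\l}ek \cite{FJM24} obtain the
analogous formula in any number of variables, again through smoothability,
but for \emph{twisted} powers of quadrics, which are different polynomials.
G.~Kapustka, M.~Kapustka and K.~Ranestad \cite{KKR24} study apolar schemes
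to powers of quadrics, and show that those of length ten apolar to $q_3^3$
are all singular. Thus a limit cannot be avoided in general.

Our purpose is to prove the theorem by writing such a limit down. We show
that
\[
(2s)!\,(z^2-4xy)^s=\lim_{\eps\to0}\frac{1}{\eps^{2s}}
\sum_{\substack{i,j\geq0\\ i+j\leq s}}c^s_{i,j}
\Bigl(x+\eps(i-j)z+\eps^2\bigl(s+\tfrac12-i-j\bigr)^2y\Bigr)^{2s}
\]
for certain rational numbers $c^s_{i,j}$. They are the weights of the
$s$-th iterate of one difference operator $T$. This operator lowers degrees
by two, which removes the powers of $\eps$ below $\eps^{2s}$. It moves one
step at a time on half of a square lattice, which accounts for the number
of summands.

Several ingredients are borrowed. Bounding the border rank by letting a
grid of points collapse is a standard method, used for monomials by
J.~M.~Landsberg and Z.~Teitler in \cite{LT10}. The operator $T$ is the
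centered discretization of the radial wave operator in two space
dimensions. Shifting the radial grid by half a step, so that one
coefficient vanishes next to the axis, is a familiar device in numerical
analysis (see e.g.\ M.-C.~Lai \cite{Lai01}). Our choice of nodes was
suggested by the shifted partitions used for interpolation by F.~Knop and
S.~Sahi \cite{KS96}. The contribution of this paper is the identity above
and its derivation. No result from the cited works is assumed in the
proofs.

Section~\ref{sec:prelim} contains the lower bound. In
Section~\ref{sec:operator} we prove the two properties of $T$ just
mentioned, and in Section~\ref{sec:border} we deduce the identity and the
theorem.

\section{Preliminaries}\label{sec:prelim}

\noindent
Let $\calR=\bbC[x_1,\dots,x_n]$ and $\calD=\bbC[y_1,\dots,y_n]$, with
homogeneous components $\calR_d$ and $\calD_d$. We let $y_i$ act on $\calR$
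as $\partial/\partial x_i$, and write $\phi\circ f$ for the resulting
action of $\phi\in\calD$ on $f\in\calR$. For $\xi\in\bbC^n$ put
$\ell_\xi=\xi_1x_1+\dots+\xi_nx_n$. The chain rule gives
\begin{equation}\label{eq:power}
\phi\circ\ell_\xi^{\,d}=\frac{d!}{(d-k)!}\,\phi(\xi)\,\ell_\xi^{\,d-k}
\qquad(\phi\in\calD_k,\ k\leq d).
\end{equation}

\begin{defn}
The \emph{middle catalecticant} of $f\in\calR_{2s}$ is the linear map
\[
\Cat_f\colon\calD_s\longrightarrow\calR_s,\qquad\phi\longmapsto\phi\circ f .
\]
\end{defn}

By \eqref{eq:power}, the middle catalecticant of $\ell_\xi^{2s}$ has rank
at most one. Since $\Cat_f$ is linear in $f$, its minors of size $r+1$
vanish on the forms of rank at most $r$, and hence on their Zariski
closure. This proves the classical inequalities, which go back to
J.~J.~Sylvester,
\begin{equation}\label{eq:cat}
\rk f\geq\brk f\geq\rk(\Cat_f).
\end{equation}
The next bound, and the positivity behind it, are found in \cite{Rez92}.

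\begin{prop}\label{prop:lower}
For $1\leq m\leq n$, the form $q_m^s\in\calR_{2s}$ satisfies
\[
\brk(q_m^s)\geq\binom{s+m-1}{m-1}.
\]
\end{prop}

\begin{proof}
There is a constant $C$ such that
\[
\int_{\bbR^m}(\xi_1x_1+\dots+\xi_mx_m)^{2s}e^{-|\xi|^2}\,d\xi=Cq_m^s .
\]
Indeed, the left side is a form of degree $2s$ which, by orthogonal
invariance, is constant on the unit sphere of $\bbR^m$. Suppose that
$\phi\in\bbC[y_1,\dots,y_m]_s$ satisfies $\phi\circ q_m^s=0$, and let
$\overline\phi$ be the form with the conjugate coefficients. Applying
$\overline\phi\phi$ to both sides and using \eqref{eq:power}, we get
\[
(2s)!\int_{\bbR^m}|\phi(\xi)|^2e^{-|\xi|^2}\,d\xi=0,
\]
so $\phi=0$. Hence $\Cat_{q_m^s}$ is injective on
$\bbC[y_1,\dots,y_m]_s$, which has dimension $\binom{s+m-1}{m-1}$, and
\eqref{eq:cat} applies.
\end{proof}

\section{A difference operator}\label{sec:operator}

\noindent
Let $\calP=\bbC[a,b^2]$ be the space of polynomials in $a$ and $b$ that are
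even in $b$. We use the ordinary degree, so that $a^mb^{2k}$ has degree
$m+2k$.

\begin{defn}\label{def:T}
For $f\in\calP$ we set
\[
(Tf)(a,b)=f(a+1,b)+f(a-1,b)
-\Bigl(1+\frac1{2b}\Bigr)f(a,b+1)-\Bigl(1-\frac1{2b}\Bigr)f(a,b-1).
\]
\end{defn}

This is a discrete version of
$\partial_a^2-\partial_b^2-b^{-1}\partial_b$. We first compute $T^s$ on the
polynomials of degree at most $2s$.

\begin{lem}\label{lem:moments}
The operator $T$ maps $\calP$ to itself, and
\[
T^s\bigl(a^mb^{2k}\bigr)=
\begin{cases}
0&\text{if }m+2k<2s,\\[1ex]
(-4)^k\dbinom{s}{k}\,m!\,(k!)^2&\text{if }m+2k=2s.
\end{cases}
\]
\end{lem}

\begin{proof}
We have $T(a^mb^{2k})=u_m(a)\,b^{2k}-a^mv_k(b)$, where
\begin{align*}
u_m(a)&=(a+1)^m+(a-1)^m-2a^m,\\
v_k(b)&=(b+1)^{2k}+(b-1)^{2k}-2b^{2k}+\frac{(b+1)^{2k}-(b-1)^{2k}}{2b}.
\end{align*}
Here $u_0=u_1=v_0=0$. In the other cases, by the binomial theorem, $u_m$
has leading term $m(m-1)a^{m-2}$, and $v_k$ is an even polynomial with
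leading term
\[
\bigl(2k(2k-1)+2k\bigr)b^{2k-2}=4k^2b^{2k-2}.
\]
So $T$ preserves $\calP$, and $T=A-B+E$, where
\[
A\bigl(a^mb^{2k}\bigr)=m(m-1)a^{m-2}b^{2k},\qquad
B\bigl(a^mb^{2k}\bigr)=4k^2a^mb^{2k-2},
\]
and $E$ lowers degrees by more than two. In the expansion of $T^s$, every
product containing $E$ lowers degrees by more than $2s$. As $A$ and $B$
commute, on polynomials of degree at most $2s$ we therefore have
\[
T^s=(A-B)^s=\sum_{t=0}^s(-1)^t\binom st A^{s-t}B^t .
\]
Now $A^{s-t}B^t(a^mb^{2k})$ vanishes unless $2(s-t)\leq m$ and $t\leq k$.
If $m+2k<2s$, no $t$ satisfies both conditions. If $m+2k=2s$, only $t=k$
does, and then $A^{s-k}B^k(a^mb^{2k})=m!\,4^k(k!)^2$.
\end{proof}

Next we count the values of $f$ on which $(T^sf)(0,\frac12)$ depends. Put
\[
\Lambda_s=\{(i,j)\in\bbZ^2 : i,j\geq0,\ i+j\leq s\},\qquad
p^s_{i,j}=\bigl(i-j,\ s+\tfrac12-i-j\bigr).
\]
The set $\Lambda_s$ has $\binom{s+2}{2}$ elements.

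\begin{lem}\label{lem:nodes}
For every $s\geq0$ there are rational numbers $c^s_{i,j}$ such that, for
all $f\in\calP$,
\[
(T^sf)\bigl(0,\tfrac12\bigr)
=\sum_{(i,j)\in\Lambda_s}c^s_{i,j}\,f\bigl(p^s_{i,j}\bigr).
\]
\end{lem}

\begin{proof}
For $s=0$ take $c^0_{0,0}=1$. If the formula holds for $s$, then applying
it to $Tf$ gives
\[
(T^{s+1}f)\bigl(0,\tfrac12\bigr)
=\sum_{(i,j)\in\Lambda_s}c^s_{i,j}\,(Tf)\bigl(p^s_{i,j}\bigr).
\]
At $(a,b)=p^s_{i,j}$ we have $b\geq\frac12$, and Definition~\ref{def:T}
expresses $(Tf)(a,b)$ as a rational combination, independent of $f$, of
the values of $f$ at
\[
(a+1,b)=p^{s+1}_{i+1,j},\quad(a-1,b)=p^{s+1}_{i,j+1},\quad
(a,b+1)=p^{s+1}_{i,j},\quad(a,b-1)=p^{s+1}_{i+1,j+1}.
\]
These four pairs of indices lie in $\Lambda_{s+1}$, except for the last one
when $i+j=s$. In that case $b=\frac12$, so the coefficient of $f(a,b-1)$ is
zero.
\end{proof}

\begin{rem}\label{rem:weights}
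The values of the weights are not needed for the theorem, but they have a
closed form. With $N=s+\frac12$ and $b=N-i-j$, it reads
\[
c^s_{i,j}=\gamma b,\qquad\text{where}\quad
\gamma=2(-1)^{s-i-j}\binom Ni\binom Nj\binom Ns^{-1}.
\]
This holds for $s=0$. For $s\geq1$, the proof of Lemma~\ref{lem:nodes}
gives
\[
c^s_{i,j}=c^{s-1}_{i-1,j}+c^{s-1}_{i,j-1}
-\frac{2b-1}{2b-2}\,c^{s-1}_{i,j}-\frac{2b+1}{2b+2}\,c^{s-1}_{i-1,j-1},
\]
where weights with indices outside $\Lambda_{s-1}$ are zero. By induction
and the identities $\binom{N-1}{t-1}=\frac tN\binom Nt$ and
$\binom{N-1}{t}=\frac{N-t}N\binom Nt$, the right side equals
\[
\frac{\gamma}{Ns}\Bigl(bi(N-j)+bj(N-i)
+\bigl(b-\tfrac12\bigr)(N-i)(N-j)+\bigl(b+\tfrac12\bigr)ij\Bigr).
\]
The terms with indices outside $\Lambda_{s-1}$ vanish here too, through a
factor $i$, $j$ or $b-\frac12$. The expression in parentheses is
$bN^2-\frac12bN=bNs$, as required.
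\end{rem}

\section{Border rank in three variables}\label{sec:border}

\noindent
From now on the variables are $x,y,z$. For quadratic forms of rank two we
use the well-known decomposition by roots of unity,
\begin{equation}\label{eq:binary}
\sum_{\zeta^{s+1}=1}\zeta\,(x+\zeta y)^{2s}=(s+1)\binom{2s}{s}(xy)^s .
\end{equation}
It holds because $\sum_\zeta\zeta^{k+1}$ vanishes unless $s+1$ divides
$k+1$, and for $0\leq k\leq 2s$ this divisibility occurs only at $k=s$.
For quadratic forms of rank three we combine the two lemmas of
Section~\ref{sec:operator}.

\begin{prop}\label{prop:identity}
In $\bbC[x,y,z,\eps]$ we have, modulo $\eps^{2s+1}$,
\[
\sum_{(i,j)\in\Lambda_s}c^s_{i,j}
\Bigl(x+\eps(i-j)z+\eps^2\bigl(s+\tfrac12-i-j\bigr)^2y\Bigr)^{2s}
\equiv(2s)!\,\eps^{2s}(z^2-4xy)^s .
\]
\end{prop}

\begin{proof}
The multinomial theorem gives
\[
(x+\eps az+\eps^2b^2y)^{2s}
=\sum_{m+k\leq2s}\frac{(2s)!}{m!\,k!\,(2s-m-k)!}\,
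\eps^{m+2k}\,a^mb^{2k}\,x^{2s-m-k}y^kz^m .
\]
Evaluate at $(a,b)=p^s_{i,j}$, multiply by $c^s_{i,j}$ and sum over
$\Lambda_s$. The left side becomes the sum in the statement. On the right,
by Lemma~\ref{lem:nodes}, each monomial $a^mb^{2k}$ is replaced by the
value of $T^s(a^mb^{2k})$ at $(0,\frac12)$. By Lemma~\ref{lem:moments},
the terms with $m+2k<2s$ disappear, and the coefficient of $\eps^{2s}$,
which comes from $m=2s-2k$, is
\[
\sum_{k=0}^s\frac{(2s)!}{(2s-2k)!\,(k!)^2}\,
(-4)^k\binom sk(2s-2k)!\,(k!)^2\,x^ky^kz^{2s-2k}
=(2s)!\,(z^2-4xy)^s .\qedhere
\]
\end{proof}

\begin{rem}
For $s=2$, after replacing $y$ by $4y$, we obtain the following congruence
modulo $\eps^5$, with six fourth powers:
\begin{align*}
24\,\eps^4(z^2-16xy)^2\equiv{}&\tfrac83(x+25\eps^2y)^4
-4\sum_{\pm}(x\pm\eps z+9\eps^2y)^4\\
&+\sum_{\pm}(x\pm2\eps z+\eps^2y)^4+\tfrac{10}3(x+\eps^2y)^4 .
\end{align*}
\end{rem}

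The theorem of the introduction now follows.

\begin{teo}\label{teo:main}
Let $g\in S^2\bbC^3$ and let $s\geq1$. Then
\[
\brk(g^s)=\binom{s+\rk g-1}{\rk g-1}.
\]
If $g$ is degenerate, this number also equals $\rk(g^s)$.
\end{teo}

\begin{proof}
If $g=0$, all three numbers are zero, with the usual convention
$\binom{s-1}{-1}=0$. Otherwise let $m=\rk g\in\{1,2,3\}$. Rank and border
rank are invariant under invertible linear changes of variables, and
complex quadratic forms of equal rank are equivalent under such changes.
So Proposition~\ref{prop:lower} gives
\[
\rk(g^s)\geq\brk(g^s)\geq\binom{s+m-1}{m-1},
\]
and it remains to prove the matching upper bounds.

If $m=1$, we may take $g=x^2$, and $\rk(g^s)=1$. If $m=2$, we may take
$g=xy$, and $\rk(g^s)\leq s+1$ by \eqref{eq:binary}. If $m=3$, we may take
$g=z^2-4xy$. For $\eps\neq0$, divide the sum in
Proposition~\ref{prop:identity} by $(2s)!\,\eps^{2s}$. The resulting form
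has rank at most $|\Lambda_s|$ and tends to $g^s$ as $\eps\to0$. Zariski
closed sets are closed under limits, so
\[
\brk(g^s)\leq|\Lambda_s|=\binom{s+2}{2}.\qedhere
\]
\end{proof}

\end{document}
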